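\documentclass[english,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZB}{Z_{B}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Solution of the Ising Model on a Small-World Network to All Orders in the Inverse Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the total free energy of a single sample of an Ising ring with $n$ shortcut sites, with a mean error smaller than any prescribed power of $1/n$. The partition function is the Bethe value of the sample times a sum over small loops, doubled in the ordered phase. Loops with $2r$ branch points contribute $O(n^{-r})$. The result is proved for regular and for random spacing of the shortcuts, at every temperature and field except the critical point.
\end{abstract}
\maketitle

\section{Introduction}

A small density of random shortcuts turns a ring into a small-world network \cite{ws}, on which the Ising model orders at a finite temperature \cite{bw}. Viana Lopes \emph{et al.} \cite{source} calculated the zero-field free energy per spin of this model by counting the terms of its high-temperature expansion, under an assumption of self-averaging. Later, Dembo, Montanari and Sun \cite{dm,dms} proved that the Bethe approximation gives the free energy per spin of Ising ferromagnets on locally tree-like graphs. For $N$ spins, these results fix $\ln Z$ up to an error $o(N)$.

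Less is known beyond the extensive term. On random regular graphs, where all sites have the same cavity field, the term of order one is accessible through the second moment of $Z$ \cite{gsvy}. Related methods apply at the critical point \cite{ps}. The problem is harder when the cavity fields vary from site to site. On Erd\H{o}s--R\'enyi graphs, Coja-Oghlan \emph{et al.} \cite{co} found the term of order one in the zero-field paramagnet. In a field, and at almost all temperatures of the ordered phase, they determined the fluctuations of order $\sqrt N$.

The finer corrections are believed to come from the loops of the graph \cite{mr,luc}. Chertkov and Chernyak \cite{cc} wrote them as an exact series with exponentially many terms, which are nonnegative for ferromagnets in a uniform field \cite{sww}. Macris and Vuffray \cite{mv} controlled this series at high temperature and for codes at large noise. For codes they treated small and large loops separately, as we shall do.

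Here we prove that on the small-world network the loop series is an expansion in the inverse size, valid for individual samples and to all orders. The error in $\ln Z$ is thereby reduced from $o(N)$ to $O(N^{-k})$, with $k$ arbitrary. No small parameter is needed, and both a magnetic field and random positions of the shortcuts are allowed. We know of no earlier result with an error even as small as $O(1)$ throughout the ordered phase of a sparse random ferromagnet with nonuniform cavity fields.

Section \ref{sec:model} defines the model and states the solution. Section \ref{sec:tree} treats the cavity fields. Small loops are counted in Sec. \ref{sec:comb}, and large loops are related to the thermodynamic phases in Sec. \ref{sec:thermo}. The finite size corrections follow in Sec. \ref{sec:fs} and are compared with earlier approaches in Sec. \ref{sec:rel}.

\section{The Model}\label{sec:model}

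Place an even number $n$ of shortcut sites on a ring. The distances between consecutive ones are independent copies of a positive integer random variable $d$, and their sum is $N$. The shortcuts form an independent, uniformly random pairing of these $n$ sites. With $J,I>0$ and $h\ge0$, the Hamiltonian is
\begin{equation}
\mathcal H=-J\sum_i\sigma_i\sigma_{i+1}-I\sum_{\text{shortcuts }(ij)}\sigma_i\sigma_j-h\sum_i\sigma_i .
\end{equation}
A constant $d=1/2p$ gives the main model of Ref. \cite{source}, with $p$ shortcuts per spin. A geometric $d$ of mean $1/2p$ gives randomly placed shortcuts.

At temperature $T=1/\beta$, the trace over the inner spins of a chain segment $e$ leaves a factor $A_e\exp[K_e\sigma\sigma'+B_e(\sigma+\sigma')]$. Here $K_e>0$, $B_e\ge0$ and $K_e+B_e\le\beta J$. For a shortcut we put $A_e=1$, $K_e=\beta I$, $B_e=0$. This gives a model in the field $H=\beta h$ on a graph $G$ of $n$ sites, each with two chain bonds and one shortcut.

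We use only the following properties of the labels $(K_e,B_e)$. They are independent and bounded, with one law for each kind of bond; $K_e>0$ and $B_e\ge0$; and $B_e=0$ if $H=0$. Let $\E$ denote the average over samples, and let $a$ and $b$ be the values of $\E\tanh K_e$ on chain bonds and on shortcuts. The critical point is
\begin{equation}
H=0,\qquad a(1+2b)=1,\label{eq:tc}
\end{equation}
where $a=\E\tanh^d\beta J$ and $b=\tanh\beta I$. This reproduces both transition temperatures of Ref. \cite{source}. We exclude the point (\ref{eq:tc}) throughout. By the \emph{ordered phase} we mean $H=0$, $a(1+2b)>1$. We set $g=2$ there and $g=1$ elsewhere.

A directed bond $e'$ \emph{feeds} $e=(i\to j)$ if it ends at $i$ and is not the reverse $\bar e$ of $e$. The cavity equations are
\begin{equation}
x_e=H+\sum_{e'\text{ feeds }e}f_{e'}(x_{e'}),\qquad
f_e(x)=B_e+\operatorname{artanh}[\tanh K_e\tanh(x+B_e)].\label{eq:bp}
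\end{equation}
On $x\ge0$ the functions $f_e$ are increasing, concave and uniformly bounded. Fix a constant $X$ larger than the right side of the first equation can be. The result $x^R$ of $R$ iterations started from $X$ decreases to the maximal solution, and $x_e$ will always denote this solution on $G$.

Let $x_i=H+\sum_{e\text{ into }i}f_e(x_e)$, and define the probability distributions
\begin{equation}
\nu_i=z_i^{-1}e^{x_i\sigma_i},\qquad
\nu_e=z_e^{-1}e^{K_e\sigma_i\sigma_j+(x_e+B_e)\sigma_i+(x_{\bar e}+B_e)\sigma_j}.
\end{equation}
The marginals of $\nu_e$ are $\nu_i$ and $\nu_j$. We write $m_i$ and $m_e$ for the corresponding means of $\sigma_i$ and $\sigma_i\sigma_j$. The fields $x_e$ leaving $i$ add up to $2x_i+H$. Hence the Boltzmann weight equals
\begin{equation}
\ZB\prod_i\nu_i\prod_e\frac{\nu_e}{\nu_i\nu_j},\qquad
\ZB=\prod_eA_ez_e\prod_iz_i^{-2},\label{eq:zb}
\end{equation}
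where $\ZB$ is the Bethe partition function of the sample.

Under $\nu_i$, the variable $\phi_i=(m_i-\sigma_i)\cosh x_i$ has first three moments $0$, $1$ and $2\sinh x_i$. We have $\nu_e/\nu_i\nu_j=1+\rho_e\phi_i\phi_j$, where $\rho_e$ is the correlation coefficient under $\nu_e$. The covariance is $\partial m_j/\partial x_e$, so
\begin{equation}
\rho_e=f_e'(x_e)\,\frac{\cosh x_i}{\cosh x_j}\in[0,1].\label{eq:rho}
\end{equation}
Expanding the product over bonds in Eq. (\ref{eq:zb}) gives the series of Refs. \cite{cc,sww}:
\begin{equation}
Z=\ZB\sum_Fw(F),\qquad
w(F)=\rho(F)\prod_{i:\ \deg_Fi=3}2\sinh x_i,\qquad
\rho(F)=\prod_{e\in F}\rho_e.\label{eq:loop}
\end{equation}
The sum runs over \emph{loops}, meaning sets of bonds with no site of degree one. A loop may be disconnected, and the empty loop has weight one. We write $|F|$ for its number of bonds and $2r(F)$ for its number of branch points, that is, sites of degree three.

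Our solution can now be stated. \emph{At every point other than (\ref{eq:tc}) there are constants $\varepsilon,\alpha,c,C>0$ and, for large $n$, a set $\cG$ of samples of probability at least $1-e^{-cn}$, on which}
\begin{equation}
Z=g\ZB\,[1+O(e^{-cn})]\sum_{|F|\le\varepsilon n}w(F).\label{eq:main}
\end{equation}
\emph{The terms of this sum satisfy, for all $r\ge0$ and with $0^0=1$,}
\begin{equation}
\E\Big[1_{\cG}\sum_{|F|\le\varepsilon n,\ r(F)=r}e^{\alpha|F|}w(F)\Big]\le C\Big(\frac{Cr}{n}\Big)^r.\label{eq:count}
\end{equation}
\emph{Consequently, for every integer $k\ge1$,}
\begin{equation}
\E\,\big|\ln Z-\ln(g\ZB\,\Xi_k)\big|=O(n^{-k}),\qquad
\Xi_k=\sum_{r(F)<k,\ |F|\le(k/\alpha)\ln n}w(F).\label{eq:all}
\end{equation}

Below, $c$ and $C$ are positive constants independent of $n$, whose values may change. A property holds \emph{typically} if it fails for a fraction at most $e^{-cn}$ of the samples when $n$ is large.

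\section{Cavity fields on the Bethe lattice}\label{sec:tree}

Locally $G$ looks like the infinite tree with two chain bonds and one shortcut at each site, and independent labels. In this section we also allow $K_e=0$ on some of the shortcuts, keeping $b>0$, and we allow $B_e>0$ when $H=0$.

A solution $y_e\in[0,X]$ of Eq. (\ref{eq:bp}) on the tree is \emph{stationary} if $y_e$ is a function of the independent variables attached to the branch behind $e$, the same function for all bonds of one kind. It is \emph{nontrivial} if $y_e>0$ with positive probability on chain bonds. The iterations from $0$ and from $X$ converge to stationary solutions. The second is maximal, and we call it $x^*$.

Consider a path $e_1,\dots,e_\ell$ in which each bond feeds the next. Let $u_j\ge0$ be the \emph{side input} delivered by the third bond at the site between $e_j$ and $e_{j+1}$. Define
\begin{equation}
\Pi(\zeta)=\prod_{j=1}^\ell f'_{e_j}(\zeta_j),\qquad
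\zeta_1=\zeta,\qquad \zeta_{j+1}=H+f_{e_j}(\zeta_j)+u_j .
\end{equation}
This product decreases in $\zeta$ and in the side inputs. We have $f_e'\le\tau$ for a constant $\tau<1$, and $|f_e''|\le2f_e'$. A change of $\zeta$ within $[0,X]$ thus moves $\zeta_j$ by at most $X\tau^{j-1}$, and
\begin{equation}
\Pi(0)/C_0\le\Pi(\zeta)\le\Pi(0)\le1,\qquad C_0=e^{2X/(1-\tau)}.\label{eq:cmp}
\end{equation}
Let $W_\ell(y)$ be the mean sum of $\Pi(0)$ over the $3\cdot2^{\ell-1}$ paths of length $\ell$ ending at a given site, with side inputs computed from $y$.

We first show that \emph{a nontrivial stationary solution has $W_\ell(y)\to0$ and equals $x^*$}. Put
\[
D_e=y_e-\sum_{e'\text{ feeds }e}f'_{e'}(y_{e'})\,y_{e'} .
\]
Concavity gives $D_e\ge0$. Every bond is fed by a chain bond, whose function $f$ is strictly concave, so $\E D_e>0$ for both kinds of bond. Repeated substitution of the definition of $D_e$ gives
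\begin{equation}
3X\ge\sum_{e\text{ into }i}f_e'(y_e)y_e\ge\sum_{\ell\ge1}\ \sum_{\text{paths to }i}D_{e_1}\Pi(y_{e_1}).
\end{equation}
Now $\Pi(0)$ is independent of $D_{e_1}$. By Eq. (\ref{eq:cmp}) it follows that $\sum_\ell W_\ell(y)<\infty$. Concavity also gives $0\le x_e^*-y_e\le\sum_{e'}f'_{e'}(y_{e'})(x^*_{e'}-y_{e'})$. Iterating $\ell$ times, we get $\E(x^*_e-y_e)\le XW_\ell(y)\to0$.

For $H>0$ every solution is nontrivial. For $H=0$ and $B_e\equiv0$, the linearized equations for the mean fields have the matrix
\[
\mathsf M=\begin{pmatrix}a&b\\2a&0\end{pmatrix},
\]
whose largest eigenvalue crosses one at the point (\ref{eq:tc}). If $a(1+2b)<1$, the bound $f_e(x)\le x\tanh K_e$ gives $x^*=0$, and $W_\ell(0)=O(\|\mathsf M^\ell\|)\to0$.

If $a(1+2b)>1$, suppose that $x^*=0$, and let $\mu_R>0$ be the mean of $x^R$ on chain bonds. Since $f_e(x)\ge xf_e'(x)$, the field $x_e^{R+\ell}$ is at least the sum of $x^R_{e_1}\Pi(x^R_{e_1})$ over the paths of length $\ell$ feeding $e$. The side inputs here vanish as $R\to\infty$. Equation (\ref{eq:cmp}) and independence then give
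\[
\mu_{R+\ell}\ge C_0^{-1}\big[(\mathsf M^\ell)_{11}-o(1)\big]\mu_R .
\]
For large $\ell$ this contradicts the decrease of $\mu_R$, so $x^*$ is nontrivial. The probability $P_0<1$ that $x^*$ vanishes on a chain bond satisfies $P_0=P_0P_1$, where $P_1<1$ is the probability that a shortcut delivers no input. Hence $x^*>0$ almost surely.

Thus $W_\ell(x^*)\to0$ at every noncritical point. Moreover, $x^*$ is continuous there under monotone changes of $H$ and the $K_e$. If these decrease to their limits, $x^*$ decreases to a solution that dominates the limiting maximal one, and so equals it. If they increase, $x^*$ increases to a stationary solution. This is nontrivial whenever the limiting $x^*$ is, because the conditions $H>0$ and $a(1+2b)>1$ are open. Uniqueness then applies.

The Appendix transfers these facts to finite samples. Let $\langle\cdot\rangle_{s,H'}$ be the Gibbs average with couplings $sK_e$ and field $H'\ge0$. \emph{For every $\eta>0$, every large enough $R$, and every fixed $(s,H')$ close enough to $(1,H)$, we typically have}
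\begin{align}
\sum_e|x_e-x_e^R|&\le\eta n,\label{eq:l1}\\
\sum_eK_e\,|\langle\sigma_i\sigma_j\rangle_{s,H'}-m_e|&\le\eta n,\label{eq:l2}\\
\sum_i|\langle\sigma_i\rangle_{s,H'}-m_i|&\le\eta n\qquad\text{if }H'>0.\label{eq:l3}
\end{align}
Equation (\ref{eq:l1}) also holds when the shortcuts are deleted independently with a small probability. In the ordered phase it implies that the $x_e$ exceed a positive constant outside an arbitrarily small fraction of the bonds.

\section{Combinatorics of loops}\label{sec:comb}

We now prove Eq. (\ref{eq:count}). Since $w(F)\le C^{r(F)}\rho(F)$, it suffices to prove it with $\rho(F)$ in place of $w(F)$. The difficulty is that $\rho(F)$ depends on the whole sample, so we begin with local lower bounds for the side inputs.

Outside the ordered phase we use $R$ iterations of Eq. (\ref{eq:bp}) from zero. These are lower bounds, and on the tree they converge to $x^*$. In this case let $\cG_1$ be the set of all samples.

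In the ordered phase this iteration stays at zero and must be seeded. Mark each shortcut independently with a small probability $\delta$. Call a randomly chosen end of each marked shortcut its \emph{donor}, and the other end its \emph{receiver}. Deleting the marked shortcuts gives a sample $G'$ that is still in the ordered phase. By Eq. (\ref{eq:l1}) there is $\kappa>0$ such that typically at least $\kappa n$ donors have $x_i\ge\kappa$ in $G'$. Call these donors \emph{strong}, and let $\cG_1$ be this event. (We regard the marks as part of the sample.) By monotonicity, the shortcut leaving a strong donor has $x_e\ge\kappa$ in $G$.

In the \emph{seeded equations}, a marked shortcut delivers $0$ to its donor and $f_e(\kappa\xi_e)$ to its receiver. The $\xi_e\in\{0,1\}$ are independent with mean $\kappa/2$. For the bonds of the tree directed toward a given site, these are equations of the form (\ref{eq:bp}), with labels $(0,B)$ on the marked shortcuts. Their iteration from zero converges to a nontrivial solution, which is therefore maximal. It dominates the solution $x^*$ of the diluted tree, and the latter tends to the original $x^*$ as $\delta\to0$.

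A path is described by a \emph{word} in three letters: forward, backward and shortcut, with no immediate reversal. For a word of length $\ell$, let $\omega$ be the mean of $\Pi(0)$ on the tree, with side inputs obtained by $R$ iterations from zero, seeded in the ordered phase. Since $W_\ell(x^*)\to0$, bounded convergence lets us fix $\ell$, then $\delta$, then $R$, and then $0<\theta<1$, so that
\begin{equation}
\sum_{\text{words of length }\ell}(\omega+\theta)\le\tfrac12 .\label{eq:gap}
\end{equation}
The side inputs of such a path depend on side branches with at most $S$ bonds in total, where $S$ is a constant.

Renumber the sites at random, so that the ring is a uniform cyclic permutation, and reveal the bonds one at a time. Suppose that at most $n/5$ have been revealed. The far end of a new chain bond is then uniform among the suitable ends of the other arcs. The far end of a new shortcut is uniform among the other unpaired sites. In both cases a prescribed site is hit with probability at most $2/n$.

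A loop with $2r$ branch points and $j$ components that are simple cycles consists of $3r+j$ \emph{strands}: the $3r$ paths between branch points and the $j$ cycles. We encode it by an ordered list of the branch points, an ordered list of one starting site per cycle, a pairing of the $6r$ bond ends at the branch points, and a word for each strand. Every loop has at least $(2r)!\,j!$ codes. When we follow the words of a given code, the last bond of each strand must be new and must hit a prescribed site. The code is therefore realized with probability at most $(2/n)^{3r+j}$.

Condition on its realization by a particular $F$ with $|F|\le\varepsilon n$. Cut each strand into \emph{blocks} of $\ell$ bonds and a shorter remainder. The hyperbolic cosines in Eq. (\ref{eq:rho}) telescope along a strand, so
\begin{equation}
\rho(F)\le C^{3r+j}\prod_{\text{blocks}}\Pi(0),\label{eq:blocks}
\end{equation}
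with the exact side inputs. Outside the ordered phase, we may replace them at once by the local ones.

In the ordered phase we condition also on $G'$ and on the sets of donors and receivers, attaching the label of each marked shortcut to its receiver. This decides whether $\cG_1$ holds. The marked shortcuts outside $F$ still form a uniform bijection between the remaining receivers and donors. At most $C\varepsilon n$ of these receivers lie within distance $R+1$ of $F$ in $G'$. Reveal their donors in turn. On $\cG_1$, each is strong with conditional probability at least $\kappa-C\varepsilon\ge\kappa/2$, for small $\varepsilon$. The cavity fields on these shortcuts thus dominate independent variables $\kappa\xi_e$. We give input zero to marked shortcuts in $F$. By monotonicity, the mean of $1_{\cG_1}\prod\Pi(0)$ is at most the mean of $\prod\Pi(0)$ with the seeded local inputs.

To bound the mean with local inputs, condition only on $F$, and reveal the side branches of the blocks one block at a time. Call it a \emph{collision} if a new bond hits a site of $F$ or a site already revealed, and abandon the current block when this happens. For each block this has conditional probability at most $2S(S+1)\varepsilon$. A collision can use up a side bond of at most one later block, which we then skip.

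Assign the value $\theta^{-1}$ to an abandoned block, $\theta$ to a skipped block, and $\Pi(0)$ to any other block. There are no more skips than collisions, and $\Pi(0)\le1$. The product of these values is therefore at least $\prod\Pi(0)$. In a block with no collision, the branches are trees and all labels, marks and seeds are fresh. The conditional mean of the value of each block is thus at most
\[
\max\{\theta,\ \omega+2S(S+1)\varepsilon/\theta\}\le\omega+\theta
\]
for small $\varepsilon$. The mean of the product is at most $\prod(\omega+\theta)$.

Choose $\alpha$ with $e^{\alpha\ell}=3/2$. By Eq. (\ref{eq:gap}), the sum over all words of one strand, including the factor $e^{\alpha}$ per bond and the constant in Eq. (\ref{eq:blocks}), is at most $\Gamma=C\sum_{i\ge0}(3/4)^i<\infty$. Summing over the codes, we obtain
\begin{equation}
\E\Big[1_{\cG_1}\sum_{\substack{|F|\le\varepsilon n\\ r(F)=r}}e^{\alpha|F|}\rho(F)\Big]
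\le\sum_{j\ge0}\frac{n^{2r+j}(6r-1)!!}{(2r)!\,j!}\Big(\frac{2\Gamma}{n}\Big)^{3r+j}
\le e^{2\Gamma}\Big(\frac{Cr}{n}\Big)^r.\label{eq:rhocount}
\end{equation}
This proves Eq. (\ref{eq:count}) for any $\cG\subseteq\cG_1$.

The constants do not depend on $\varepsilon$, so we may assume $C\varepsilon\le1/8$ in Eqs. (\ref{eq:count}) and (\ref{eq:rhocount}). Since $r\le\varepsilon n$, the sum of their right sides over $r\ge k$ is $O(n^{-k})$, even with an extra factor $4^r$. In particular, Markov's inequality shows that typically
\begin{equation}
\sum_{\varepsilon n/4\le|F|\le\varepsilon n}w(F)\le e^{-\alpha\varepsilon n/8}.\label{eq:neck}
\end{equation}

\section{Thermodynamic phases and large loops}\label{sec:thermo}

The loops with $|F|>\varepsilon n$ are beyond the reach of this counting. We shall find their total weight from the Gibbs measure $\mu$ of the spins. Let $M=\sum_i\sigma_i$, summed over the sites of $G$, and let $\bar M=\sum_im_i$. Let $\varsigma$ be the sign of $M$ in the ordered phase, and $\varsigma=1$ elsewhere.

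We first show that \emph{for every $\eta>0$ a typical sample satisfies}
\begin{equation}
\mu\Big(\Big|\sum_e\gamma_eK_e(\sigma_i\sigma_j-m_e)\Big|+\Big|\sum_i\gamma_i(\varsigma\sigma_i-m_i)\Big|>\eta n\Big)\le e^{-cn}\label{eq:lln}
\end{equation}
\emph{for all coefficients $|\gamma|\le1$}. It is enough to treat $0\le\gamma\le1$, and to obtain a fixed multiple of $\eta$.

Griffiths' inequalities say that the averages of spin products increase with all couplings and fields. For the first sum $\Sigma$ in Eq. (\ref{eq:lln}), together with Eq. (\ref{eq:l2}) at $s=1\pm\lambda$, they give $\ln\langle e^{\pm\lambda\Sigma}\rangle\le\lambda\eta n$ for a small fixed $\lambda$. Both tails beyond $2\eta n$ are then exponentially small. In the same way, Eq. (\ref{eq:l3}) bounds the upper tail of $\sum\gamma_i(\sigma_i-m_i)$, and also its lower tail if $H>0$.

For $H=0$, symmetry gives the upper tail with $-\sigma_i$, and hence with $\varsigma\sigma_i$. If $a(1+2b)<1$, then $\bar M\le\eta n$ by Eq. (\ref{eq:l1}), and the lower tail follows too. In the ordered phase we write
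\[
\sum_i\gamma_i(\varsigma\sigma_i-m_i)=|M|-\bar M-\sum_i(1-\gamma_i)(\varsigma\sigma_i-m_i).
\]
It remains to bound $|M|$ from below. As in Refs. \cite{mms,bd}, this depends on the expansion of the graph. We use the sprinkling argument familiar from percolation \cite{abs}. Typically $\bar M\ge cn$, so we may assume $\bar M\ge7\eta n$.

There is $c_1>0$ such that typically every set of between $\eta n$ and $(1-\eta)n$ sites has at least $c_1n$ outgoing bonds. Indeed, a given such set has on average at least $\eta(1-\eta)n$ outgoing shortcuts. By Azuma's inequality for pairings \cite{wormald}, it has fewer than half this number with exponentially small probability. The number of sets with at most $c_1n$ outgoing chain bonds is at most $2\sum_{i\le c_1n}\binom ni$. A union bound over these sets works for small $c_1$.

We pass to the random-cluster representation \cite{grimmett}, in which the spins are obtained by giving independent signs to the clusters of open bonds. Given the other bonds, $e$ is open with odds $v_e=e^{2K_e}-1$ if its ends are already connected, and with odds $v_e/2$ otherwise. Holley's theorem \cite{grimmett} compares two strictly positive measures on bond configurations. One dominates the other if its odds for every bond are at least as large, whenever its conditioning contains all the open bonds of the other conditioning.

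Let $\varphi_j$ be the measure with couplings $(1-\epsilon_1)^jK_e$, for $j=0,\dots,3$, where $\epsilon_1$ is small enough for Eq. (\ref{eq:l3}) to apply. By convexity, each increase of $j$ multiplies $v_e$ by at most $1-\epsilon_1$. Let $V$ be the number of sites in \emph{large} clusters, those of at least $L$ sites. It is increasing, and one bond changes it by at most $2L$. Put $\lambda=\epsilon_1/2L$. For $0\le\lambda'\le\lambda$, Holley's theorem shows that $\varphi_2$ dominates $\varphi_3$ reweighted by $e^{\lambda'V}$, and is dominated by $\varphi_1$ reweighted by $e^{-\lambda'V}$. Integration over $\lambda'$ gives
\begin{equation}
-\ln\varphi_1(e^{-\lambda V})\ge\lambda\varphi_2(V)\ge\ln\varphi_3(e^{\lambda V}).
\end{equation}
The spin average $\langle e^{\lambda M}\rangle$ at the couplings of $\varphi_3$ is the mean of $\prod\cosh\lambda|\mathcal C|$ over the clusters $\mathcal C$. It is therefore at most $\varphi_3(e^{\lambda V})e^{\lambda^2Ln/2}$. Its logarithm is the integral of the magnetization over fields up to $\lambda$. By Eq. (\ref{eq:l3}) at $H'=\eta\lambda$, this is at least $\lambda(\bar M-2\eta n)$. Taking $\epsilon_1\le\eta$, we conclude that
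\begin{equation}
\varphi_1(V<\bar M-4\eta n)\le e^{-\lambda\eta n}.
\end{equation}

Now take a configuration of $\varphi_1$ and open each bond in addition with probability $\pi_e=\epsilon_1v_e/(2+v_e)$, independently. Given the other bonds of the union, $e$ is open with probability at most $\pi_e+(1-\pi_e)\varphi_1(e\text{ open}\mid\text{those bonds})$. This does not exceed the corresponding probability under $\varphi_0$, so $\varphi_0$ dominates the union.

Fix $K_0>0$ so that typically fewer than $c_1n/4$ bonds have $K_e<K_0$. Split the large clusters into two groups of at least $\eta n$ sites each. By Menger's theorem they are joined by $c_1n$ bond-disjoint paths. At least $c_1n/4$ of these have length at most $3/c_1$ and have $K_e\ge K_0$ throughout. The probability that none is opened is at most $e^{-c_2n}$, with $c_2$ independent of $L$. There are at most $2^{n/L}$ splittings, so for large $L$ all of them are joined, except with exponentially small probability. The largest cluster $\mathcal C_1$ then has at least $V-2\eta n\ge\bar M-6\eta n$ sites.

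If nevertheless $|M|<\bar M-13\eta n$, reversing the sign of $\mathcal C_1$ gives an equally likely configuration with $|M|>\bar M+\eta n$. That event is exponentially rare, by the upper tail bound with $\eta/2$ in place of $\eta$. This completes the proof of Eq. (\ref{eq:lln}).

We can now return to the loops. Regard $P(F)=\ZB w(F)/Z$ as a probability distribution, and define
\begin{equation}
q_e(\sigma)=1-\frac{\nu_i\nu_j}{\nu_e},\qquad Y(\sigma)=\sum_eq_e(\sigma).
\end{equation}
Since $1+e^z\rho_e\phi_i\phi_j=(1+\rho_e\phi_i\phi_j)[1+(e^z-1)q_e]$, we have the exact identity
\begin{equation}
\sum_FP(F)\,e^{z|F|}=\Big\langle\prod_e\big[1+(e^z-1)q_e\big]\Big\rangle .\label{eq:id}
\end{equation}
We shall use it to show that the size of a loop is distributed, on the scale $n$, like the spin observable $Y$.

The function $q_e$ has mean zero under $\nu_e$. It is a combination of $1$, $\sigma_i$, $\sigma_j$ and $\sigma_i\sigma_j$ with coefficients $O(K_e)$. By Eq. (\ref{eq:lln}), apart from an exponentially small probability, $Y$ is within any prescribed $\eta n$ of zero when $\varsigma=1$. When $\varsigma=-1$ it is equally close to
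\begin{equation}
Y_-=\sum_e\sum_{\sigma_i,\sigma_j}\nu_e(-\sigma)q_e(\sigma)=\sum_e\Big[1-\Big(\frac{1-t_e}{1+t_e}\Big)^2\Big],
\qquad t_e=\tanh K_e\tanh x_e\tanh x_{\bar e}.
\end{equation}
Here we used $\nu_e(-\sigma)/\nu_e(\sigma)=e^{-2x_e\sigma_i-2x_{\bar e}\sigma_j}$ and $\sum_{\sigma_i}\nu_ie^{-2x_e\sigma_i}=(1-t_e)/(1+t_e)$. In the ordered phase $Y_-\ge cn$ typically, and we decrease $\varepsilon$ so that $Y_-\ge\varepsilon n$.

Put $u=\varepsilon n/2$ and $\eta=\varepsilon/5$. The two signs of $M$ are equally likely at $H=0$, so in all cases
\begin{equation}
\mu(Y\le u)=1/g+O(e^{-cn}).\label{eq:half}
\end{equation}
Moreover $Y$ lies within $\varepsilon n/4$ of $u$ with exponentially small probability. By Eq. (\ref{eq:neck}) and $Z\ge\ZB$, the same is true of $|F|$ under $P$.

To invert Eq. (\ref{eq:id}), consider an entire function $\Psi$ with $\Psi(0)=1$ and
\begin{equation}
|\Psi(z)|\le\exp\big(y\operatorname{Re}z+C_1n|z|^2\big)\qquad\text{for }|\operatorname{Re}z|\le1 .
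\end{equation}
The function $e^{z|F|}$ is of this type with $y=|F|$. So is the product in Eq. (\ref{eq:id}), with $y=Y$ and a large enough constant $C_1$, because $|1+v|\le\exp(\operatorname{Re}v+|v|^2/2)$. For $0<s\le1$ define
\begin{equation}
\mathcal I[\Psi]=\frac1{2\pi i}\int_{\operatorname{Re}z=s}\Psi(z)\,e^{-uz+2C_1nz^2}\,\frac{dz}{z}.
\end{equation}
The integrand decays like $e^{-C_1n(\operatorname{Im}z)^2}$. If $y\le u$ we estimate it on the given line. If $y>u$ we first move the line to $\operatorname{Re}z=-s$, collecting the residue $1$. Thus
\begin{equation}
\big|\mathcal I[\Psi]-1_{y>u}\big|\le\frac{C}{s\sqrt n}\exp\big(-s|y-u|+3C_1ns^2\big).
\end{equation}
The choice $s=n^{-1/2}$ shows that this difference is always bounded. The choice $s=\varepsilon/24C_1$ shows that it is exponentially small when $|y-u|\ge\varepsilon n/4$. Applying $\mathcal I$ to both sides of Eq. (\ref{eq:id}), we obtain
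\begin{equation}
P(|F|\le u)=\mu(Y\le u)+O(e^{-cn}).
\end{equation}
With Eqs. (\ref{eq:neck}) and (\ref{eq:half}) this gives $P(|F|\le\varepsilon n)=1/g+O(e^{-cn})$, which is Eq. (\ref{eq:main}). The set $\cG$ is the intersection of $\cG_1$ with the finitely many typical events used above. In the ordered phase the large loops therefore carry half of the total weight, which is the weight of the state of reversed magnetization.

\section{Finite size corrections}\label{sec:fs}

The loops that occur in Eq. (\ref{eq:main}) but not in $\Xi_k$ have either $r\ge k$ or $e^{\alpha|F|}>n^k$. By Eq. (\ref{eq:count}), their mean total weight on $\cG$ is $O(n^{-k})$. Since $\Xi_k\ge1$, this also bounds their effect on the logarithm. For every sample $1\le\Xi_k\le Z/\ZB\le e^{Cn}$, so the samples outside $\cG$ contribute $O(ne^{-cn})$. This proves Eq. (\ref{eq:all}).

The model in the Appendix of Ref. \cite{source} has random shortcut sites on a ring of fixed length. It is obtained from geometric distances by conditioning on $N=n/2p$, an event of probability at least $cn^{-1/2}$. Hence Eq. (\ref{eq:main}) holds for it unchanged, and Eq. (\ref{eq:all}) holds with the error $O(n^{1/2-k})$.

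At the lowest order the solution factorizes over the simple cycles $Q$ of the sample:
\begin{equation}
\E\,\Big|\ln Z-\ln(g\ZB)-\sum_{|Q|\le(\ln n)/\alpha}\ln[1+\rho(Q)]\Big|=O(1/n).\label{eq:cyc}
\end{equation}
To see this, work on $\cG$ and consider the cycles of length at most $\varepsilon n/2$. Let $\Xi^\circ\ge\Xi_1$ be the total weight of their disjoint families. A family of total length above $\varepsilon n$ has a subfamily of length between $\varepsilon n/2$ and $\varepsilon n$. Equation (\ref{eq:neck}) therefore gives $\Xi^\circ\le\sum_{|F|\le\varepsilon n}w(F)+e^{-cn}\Xi^\circ$, so $\Xi^\circ$ may replace $\Xi_1$ in the estimate above.

Next select each of these cycles independently with odds $\rho(Q)$. The probability that no two selected cycles meet is $\Xi^\circ/\prod[1+\rho(Q)]$. Decreasing events are positively correlated under a product measure \cite{harris}, and therefore
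\[
0\le\sum_Q\ln[1+\rho(Q)]-\ln\Xi^\circ\le\sum_{Q\ne Q'\text{ meeting}}\rho(Q)\rho(Q').
\]
The union $F=Q\cup Q'$ is a connected loop with $r\ge1$ and $\rho(F)\ge\rho(Q)\rho(Q')$. It contains fewer than $2^{r+1}$ cycles. By Eq. (\ref{eq:rhocount}) the right side has mean $O(1/n)$ on $\cG$, and so does the contribution of cycles longer than $(\ln n)/\alpha$. Outside $\cG$ the expression in Eq. (\ref{eq:cyc}) is bounded by a power of $n$. This proves Eq. (\ref{eq:cyc}).

For equally spaced shortcuts the average can be done explicitly. All sites then have the same $x_i$, and $\rho_e=f'_e(x_e)$ takes one value $\rho_J$ on chain bonds and one value $\rho_I$ on shortcuts. The limit $W_\ell(x^*)\to0$ implies $\rho_J(1+2\rho_I)<1$.

A cycle of logarithmic length consists of $j$ shortcuts and $j$ arcs, of lengths $l_1,\dots,l_j\ge1$. The oriented arcs can be placed in $(2n)^j$ ways, and the shortcuts are present with probability $n^{-j}$, both up to factors $1+O(|Q|^2/n)$. Each cycle is counted $2j$ times. Hence, uniformly in $s\ge1$ and with an error summable in $s$,
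\[
\E\sum_Q\rho(Q)^s=\sum_{j\ge1}\frac1{2j}\Big(\frac{2\rho_J^s\rho_I^s}{1-\rho_J^s}\Big)^j+O(1/n).
\]
Expanding the logarithm in Eq. (\ref{eq:cyc}), we find the quenched average
\begin{equation}
\E\ln Z=\ln\ZB+\ln g+\sum_{s\ge1}\frac{(-1)^s}{2s}\ln\Big(1-\frac{2\rho_J^s\rho_I^s}{1-\rho_J^s}\Big)+O(1/N).\label{eq:const}
\end{equation}

In zero field put $Z_0=(2\cosh\beta J)^N(\cosh\beta I)^{pN}$. Above $T_c$ we have $\ZB=Z_0$, $\rho_J=a$ and $\rho_I=b$. Below $T_c$, Eq. (\ref{eq:bp}) is solved by $\tanh x_e=U/a$ on chain bonds and $\tanh x_e=2U/(1+U^2)$ on shortcuts, with $U^2=(a+2ab-1)/(1+2b-a)$. Substitution gives
\begin{equation}
\ZB=Z_0\Big[\frac{4a^2b(1+b)}{4ab-(1-a)^2}\Big]^{pN},\qquad
\rho_J=\frac{1+a^2-2ab}{2a(1+b)},\qquad
\rho_J\rho_I=\frac{(1-a)^2}{4ab}.\label{eq:expl}
\end{equation}

\section{Relation to earlier approaches}\label{sec:rel}

The first formula of Eq. (\ref{eq:expl}) is a closed form of the free energy found in Ref. \cite{source}. That result is thus the leading term of Eq. (\ref{eq:all}), obtained here without assuming self-averaging. Near $T_c$, the term $s=1$ of Eq. (\ref{eq:const}) grows like $-\frac12\ln|T-T_c|$. This agrees with the behaviour at large argument of the finite size scaling function proposed there.

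Lucibello \emph{et al.} \cite{luc} used replicas to write the first correction on random regular graphs as a sum of free energy shifts, one for each simple cycle. They left open its relation to the loop series. For the present ferromagnet, Eq. (\ref{eq:cyc}) derives a formula of this kind from the loop series, before any average over samples. Montanari and Rizzo \cite{mr} suggested that successive loop corrections on a random graph correspond to successive powers of the inverse size. Equation (\ref{eq:all}) proves such a correspondence for the series (\ref{eq:loop}), ordered by the number of branch points.

\section{Conclusions}

We have expressed the partition function of a typical small-world sample through its cavity fields and its small loops, with an exponentially small relative error. Keeping the loops of logarithmic size with fewer than $2k$ branch points gives the total free energy with a mean error $O(n^{-k})$. This holds for any distribution of the spacings, in any uniform field, and on both sides of the transition. The constants are not uniform near the critical point, and the critical window is not covered.

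\section{Appendix}

We prove Eqs. (\ref{eq:l1})--(\ref{eq:l3}) by the comparison of free and plus boundary conditions used in Ref. \cite{dm}.

Consider a sum over sites of a bounded function of the labelled neighbourhood of fixed radius. It changes by $O(1)$ if one label is changed or two shortcuts exchange ends. By Azuma's inequality \cite{wormald}, it is typically within any prescribed $\eta n$ of $n$ times its mean on the tree. In particular, sites near cycles of bounded length can be neglected.

Fix $(s,H')$ within a distance $\Delta$ of $(1,H)$. Let $o(1)$ denote an error that can be made arbitrarily small by taking $\Delta$ small and then $R$ large. Define $m_i^+$ and $m_e^+$ like $m_i$ and $m_e$, but using $R$ iterations from $X$ at the parameters $(1+\Delta,H+\Delta)$. Define $m_i^-$ and $m_e^-$ using $R$ iterations from zero at $(s,H')$. Where the neighbourhood is a tree, the exact averages at $(s,H')$ lie between $m^-$ and $m^+$, by Griffiths' inequalities. So do the Bethe averages at $(s,H')$, by the monotonicity of Eq. (\ref{eq:bp}).

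Let $\bar m$ and $\bar u$ be the tree means per site of $\sum m_i$ and $\sum K_em_e$, computed from $x^*$ at $(1,H)$. By the continuity shown in Sec. \ref{sec:tree}, typically
\begin{equation}
\frac1n\sum_im_i^+=\bar m+o(1),\qquad\frac1n\sum_eK_em_e^+=\bar u+o(1).\label{eq:plus}
\end{equation}
If $H'>0$, the same holds for $m^-$, because the iteration from zero converges to a nontrivial solution, hence to the maximal one. For $H>0$ this proves Eqs. (\ref{eq:l2}) and (\ref{eq:l3}). The same two iterations enclose $x_e$ and give Eq. (\ref{eq:l1}).

For $H=0$ we need a lower bound on the energy. Let $\Phi(s,H')$ be either $\ln Z$ or $\ln\ZB$. For $H'>0$ it is smooth, with $0\le\partial\Phi/\partial H'\le n$. Its derivative $\mathcal E=\partial\Phi/\partial s$ is the corresponding sum of $K_e$ times the bond average, and increases in both arguments.

For $\ln\ZB$ these statements are checked as follows. Any nonnegative solution on $G$ obeys $\sum_{e'}f'_{e'}(x_{e'})x_{e'}\le x_e-H'$, so the linearized equations have spectral radius below one. By concavity the solution is unique, and by the implicit function theorem it is smooth. With $x_i=\frac12(\sum_{e\text{ from }i}x_e-H')$, the expression (\ref{eq:zb}) for $\ZB$ is stationary in each $x_e$. Only the explicit derivatives remain, and these are $\sum m_i$ and $\sum K_em_e$.

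For $0<H''<\Delta^2$ we now have
\[
\Delta\,\big[\mathcal E(s-\Delta,\Delta^2)-\mathcal E(s,H'')\big]\le\int_{s-\Delta}^s\big[\mathcal E(s',\Delta^2)-\mathcal E(s',H'')\big]\,ds'\le n\Delta^2 .
\]
As $H''\downarrow0$, the solution on $G$ decreases to the maximal one at zero field. Therefore, in both cases,
\[
\mathcal E(s,0)\ge\mathcal E(s-\Delta,\Delta^2)-n\Delta\ge n[\bar u-o(1)].
\]
Each bond average is at most $m_e^+$, so Eq. (\ref{eq:plus}) gives Eq. (\ref{eq:l2}). It also gives $\sum_eK_e(m_e^+-m_e)\le o(1)\,n$.

If $a(1+2b)<1$, Eq. (\ref{eq:l1}) follows from $0\le x_e\le x_e^R$ and $x^*=0$. In the ordered phase we use
\[
m_e=\frac{\tanh K_e+\tanh x_e\tanh x_{\bar e}}{1+\tanh K_e\tanh x_e\tanh x_{\bar e}},
\]
which gives $m_e^+-m_e\ge c\,x^R_{\bar e}\,(x_e^R-x_e)$. On the chain bonds of the tree, $K_ex^R_{\bar e}\ge K_ex^*_{\bar e}>0$ almost surely. This factor is thus bounded below, uniformly in $R$, outside an arbitrarily small fraction of the chain bonds. Equation (\ref{eq:l1}) follows for chain bonds, and one more use of Eq. (\ref{eq:bp}) extends it to shortcuts. No lower bound on the shortcut couplings was used, so the argument covers diluted samples.

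Finally, Eq. (\ref{eq:l1}) gives $\frac1n\sum_im_i=\bar m+o(1)$. Together with Eq. (\ref{eq:plus}) and its counterpart for $m^-$, this proves Eq. (\ref{eq:l3}).

\end{document}
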